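\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\FS}{finitely Suslinian}
\newcommand{\fs}{\sim_{\mathrm{FS}}}
\newcommand{\sch}{\sim_{\mathrm{S}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Finitely Suslinian models for arbitrary compacta]
{Finest finitely Suslinian models for arbitrary compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blokh, Curry and Oversteegen proved that every unshielded planar
compactum has a finest monotone map onto a \FS{} compactum. We give
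necessary and sufficient conditions for an arbitrary compact metric
space to have such a map, and we identify its fibers. In particular,
the finest \FS{} model exists if and only if any two \FS{} models
have a common \FS{} refinement, and if and only if the finest Peano
model exists and is \FS.

We also characterize the compacta which have a finest Peano model,
answering two questions of Luo, Thuswaldner, Yao and Zhang. They
include all compact subsets of a Peano continuum which excludes a
graph minor. For polyhedra this is sharp: all compact subsets of a
polyhedron have finest Peano models exactly when it contains no
three-page book. Finest models are compatible with open finite-to-one
maps.
\end{abstract}

\maketitle

\section{Introduction}

The spaces studied in this paper are \textbf{compacta}, that is,
non-empty compact metric spaces. Connected compacta are called
\textbf{continua}. All maps and functions are continuous. A map is
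\textbf{monotone} if it is onto and has connected fibers; preimages
of continua are then continua. By a \textbf{model} of a compactum $X$
we mean a monotone map of $X$ onto a compactum. Models with the same
fibers are identified, and a model is said to have a topological
property if its image does. A model $m$ \textbf{refines} a model $m'$
if each fiber of $m$ lies in a fiber of $m'$, so that $m'=h\circ m$
with $h$ monotone. Among the models with a given property, one which
refines all others is the \textbf{finest} model, and one which is
refined by no other is a \textbf{top} model.

Two properties will concern us. A compactum is \textbf{\FS} if it has
no infinite family of pairwise disjoint subcontinua with diameters
bounded below by a positive number. It is a \textbf{Peano compactum}
if its components are locally connected and form a \textbf{null
family}, i.e., for each $\e>0$ only finitely many of them have
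diameter at least $\e$. The first property implies the second.

Motivated by polynomial Julia sets, Blokh, Curry and Oversteegen
\cite{BCO11,BCO13} studied \textbf{unshielded} compacta: planar
compacta equal to the boundary of their unbounded complementary
domain. By \cite[Theorem 4]{BCO13}, \emph{every unshielded compactum
has a finest \FS{} model}. They also found a planar Peano continuum
which has none \cite[Example 14]{BCO13}.

Later work avoided this example by weakening the property. Loridant,
Luo and Yang \cite{LLY19} proved that \emph{every planar compactum has
a finest Peano model}, and that this fails in $\R^3$. Following
FitzGerald and Swingle \cite{FS67}, this model is also called the core
decomposition; its fibers are called \textbf{atoms}. Recently Luo,
Thuswaldner, Yao and Zhang \cite[Theorem 2.3]{LTYZ26} extended the
result to compacta in closed surfaces. They asked whether a unique top
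Peano model must be the finest one, and whether the coarsest common
refinement of a chain of Peano models is a Peano model
\cite[Remark 1.3]{LTYZ26}.

These existence theorems give sufficient conditions and use an
embedding in a surface. They do not determine which compacta have a
finest \FS{} model, even in the plane. We do this for all compacta, by
means of the following notions.

\begin{defn}[Tame functions and ladders]\label{def:tame}
Let $f:X\to\R$ be a function and let $a<b$. A component of
$f^{-1}[a,b]$ is \textbf{crossing} if $f$ maps it onto $[a,b]$. Call
$f$ \textbf{tame} if for all $a<b$ there are only finitely many
crossing components. Write $x\approx y$ if $f(x)=f(y)$ for all tame
$f$; this is a closed equivalence relation.

A \textbf{ladder} is a sequence of continua $C_n\subset X$ such that
no $\approx$-class meets two of them, and some tame function $f$
satisfies $f(C_n)\supset[0,1]$ for all $n$.
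\end{defn}

Our main result is Theorem~\ref{thm:main}. Its second condition says
that a pair of incompatible models, such as the pairs in
\cite[Example 14]{BCO13}, is the only possible obstruction.

\begin{thm}\label{thm:main}
For every compactum $X$ the following are equivalent.
\begin{enumerate}
\item $X$ has a finest \FS{} model.
\item Any two \FS{} models of $X$ have a common \FS{} refinement.
\item $X$ has a finest Peano model, and this model is \FS.
\item The quotient $X/{\approx}$ is \FS.
\item $X$ contains no ladder.
\end{enumerate}
When they hold, the finest \FS{} model is the map $X\to X/{\approx}$.
\end{thm}

The proof uses a parallel theorem on Peano models. Together with
Lemma~\ref{lem:chain}, it answers both questions from \cite{LTYZ26}
affirmatively.

\begin{thm}\label{thm:peano}
Every Peano model of a compactum $X$ is refined by a top Peano model.
Moreover, the following are equivalent.
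\begin{enumerate}
\item $X$ has a finest Peano model.
\item $X$ has exactly one top Peano model.
\item Any two \FS{} models of $X$ have a common Peano refinement.
\item The sum of any two tame functions on $X$ is tame.
\end{enumerate}
When they hold, the finest Peano model is the map $X\to X/{\approx}$.
\end{thm}

Often $\approx$ can be described without mentioning functions.

\begin{defn}[The relations $\fs$ and $\sch$]\label{def:limit}
As in \cite{BCO13}, a \textbf{limit continuum} of $X$ is a Hausdorff
limit $C$ of pairwise disjoint continua $C_n\subset X$. We call $C$ a
\textbf{Sch\"onflies continuum} if the $C_n$ can be chosen in pairwise
distinct components of a closed set $N\subset X$ with
$C\subset\Int N$ (interior in $X$). Let $\fs$, respectively $\sch$, be
the smallest closed equivalence relation under which each limit
continuum, respectively each Sch\"onflies continuum, lies in one
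class.
\end{defn}

A \textbf{grid} consists of pairwise disjoint continua
$A_1,A_2,\dots$ and pairwise disjoint continua $C_1,C_2,\dots$ such
that $A_i\cap C_n\ne\emptyset$ whenever $i\le n$. A space
\textbf{excludes a minor} if some finite simple graph is not a minor
of any finite graph embedded in it. The \textbf{three-page book} is
the product of the letter $\mathsf T$ with an interval.

\begin{thm}\label{thm:geom}
Let $X$ be a compactum and let $P$ be a compact polyhedron.
\begin{enumerate}
\item If $X$ contains no grid, then $X\to X/{\fs}$ is its finest
\FS{} model.
\item If $X$ lies in a Peano continuum which excludes a minor, then
$X\to X/{\sch}$ is its finest Peano model. Thus $X$ has a finest
\FS{} model if and only if $X/{\sch}$ is \FS.
\item Every compactum in $P$ has a finest Peano model if and only if
$P$ contains no three-page book.
\end{enumerate}
\end{thm}

By \cite[Lemma 17]{BCO13}, an unshielded compactum cannot contain two
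disjoint continua which both meet each of three pairwise disjoint
continua. Hence it has no grid, and (1) contains
\cite[Theorem 4]{BCO13}. Part (1) also covers all hereditarily
unicoherent continua, since in a grid the continua $A_1\cup C_2$ and
$A_2\cup C_3$ have disconnected intersection. Compact surfaces exclude
a minor by Euler's formula, so (2) contains the existence theorems of
\cite{LLY19,LTYZ26}. For ambient spaces other than polyhedra we do not
claim that the hypothesis of (2) is necessary.

Finally, we turn to dynamics.

\begin{thm}\label{thm:dyn}
Let $F:X\to X'$ be an onto map of compacta which is either monotone,
or open and finite-to-one. If $X$ has a finest \FS{} (respectively,
Peano) model $m$, then $X'$ has such a model $m'$, and
$m'\circ F=G\circ m$ for some map $G$.

If $F$ is open and finite-to-one, and $X$ satisfies the hypothesis of
Theorem~\ref{thm:geom}(1) or (2), then $F$ maps each fiber of $m$
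onto a fiber of $m'$, and $G$ is open and finite-to-one.
\end{thm}

Several of our tools have predecessors. For linear functions on a
planar compactum, tameness is the form of the Sch\"onflies condition
given in \cite[Lemma 3.8]{LLY19}, and Sch\"onflies continua are an
intrinsic version of the Sch\"onflies relation of that paper. Tame
functions play a role similar to that of the well-slicing families of
\cite{BCO11} and the families of separators of McAuley \cite{McA58}.
The proof of Theorem~\ref{thm:geom} develops the $\theta$-curve
argument of \cite{BCO13}, in the spirit of Moore's triod theorem
\cite{Moo28}.

\section{Topological Lemmas}

Limits of compact sets are taken in the Hausdorff metric. Metrics are
denoted by $d$, and $B(x,r)=\{y: d(x,y)\le r\}$. We use the following
standard facts; see \cite{Nad92}, and \cite{Eng78} for the last one.

\begin{itemize}
\item Every sequence of continua in a compactum has a subsequence
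converging to a continuum.
\item (Boundary bumping.) Each component of a proper closed subset of
a continuum meets the boundary of that subset.
\item The quotient of a compactum by a closed equivalence relation is
a compactum. A null family of disjoint continua defines such a
relation.
\item A map $f$ of a compactum to a metric space factors as
$l\circ m_f$. Here the \textbf{monotone factor} $m_f$ is the model
whose fibers are the components of the fibers of $f$, and $l$ is
\textbf{light}, i.e., non-constant on each non-degenerate continuum.
\item Under an open onto map of compacta, each component of the
preimage of a continuum maps onto that continuum.
\item A Peano continuum is uniformly locally arcwise connected, and
its connected open subsets are arcwise connected.
\item A continuum covered by countably many compact totally
disconnected sets is a point.
\end{itemize}

\begin{lem}\label{lem:cut}
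In any compactum the following hold.
\begin{enumerate}
\item Let continua $C_n$ converge to $C$, let $x\in C$, and let
$0<r<\frac12\diam C$. Along a subsequence, there are subcontinua of
$C_n$ converging to a continuum $C'$ with
$x\in C'\subset C\cap B(x,r)$ and $\diam C'\ge r$.
\item If $C$ is a continuum and $f(C)\supset[a,b]$, then $f$ maps
some subcontinuum of $C$ onto $[a,b]$. In particular, $C$ meets a
crossing component of $f^{-1}[a,b]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $x_n\in C_n$ tending to $x$. For large $n$, the component of
$x_n$ in $C_n\cap B(x,r)$ has a point at distance $r$ from $x$, by
boundary bumping. Pass to a convergent subsequence.

(2) Otherwise no component of $C\cap f^{-1}[a,b]$ meets both levels
$a$ and $b$. This compact set then splits into two disjoint closed
sets, one containing its part at level $a$ and the other its part at
level $b$. Adding $C\cap\{f\le a\}$ to the first and
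$C\cap\{f\ge b\}$ to the second disconnects $C$.
\end{proof}

\begin{lem}\label{lem:peano}
A function which is constant on each Sch\"onflies continuum is tame.
For a compactum $Y$ the following are equivalent:
\textup{(a)} $Y$ is a Peano compactum;
\textup{(b)} all its Sch\"onflies continua are points;
\textup{(c)} all functions on $Y$ are tame.
In particular, \FS{} compacta are Peano compacta.
\end{lem}

\begin{proof}
Suppose that $N=f^{-1}[a,b]$ has infinitely many crossing components,
and let $a<a'<b'<b$. Each of them contains a continuum mapped onto
$[a',b']$. A limit of these is a Sch\"onflies continuum on which $f$
is not constant. This proves the first claim, and hence
(b)$\Rightarrow$(c).

Now let $C,C_n,N$ be as in Definition~\ref{def:limit}, with $C$ a
non-degenerate Sch\"onflies continuum of $Y$. Choose a function $f$
which vanishes off $\Int N$ and takes the values $0$ and $3$ on $C$.
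By Lemma~\ref{lem:cut}(2), the set $f^{-1}[1,2]\subset N$ has
infinitely many crossing components, so (c) fails. If (a) held,
infinitely many $C_n$ would lie in one component $Q$ of $Y$. A point
of $C$ would have a connected neighborhood in $Q$ contained in $N$,
and it would meet infinitely many $C_n$. So (a) fails too.

It remains to prove (b)$\Rightarrow$(a). Taking $N=Y$ shows that the
components form a null family. Suppose a component $Q$ is not locally
connected. Then there are $x\in Q$ and $N=B(x,2r)$ such that the
component of $x$ in $N$ is not a neighborhood of $x$ in $Q$. Hence
there are points $x_n\in Q$ tending to $x$ in pairwise distinct
components of $N$. The component of $x_n$ in $B(x,r)$ has a point at
distance $r$ from $x$. A limit of these components contradicts (b).
\end{proof}

\begin{lem}\label{lem:closed}
A uniform limit of tame functions is tame. If $F:X\to X'$ is onto and
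either monotone, or open and finite-to-one, then a function $f$ on
$X'$ is tame if and only if $f\circ F$ is tame.
\end{lem}

\begin{proof}
Let $a<b$ and $\delta=(b-a)/3$, and suppose that $|f-g|<\delta$ with
$g$ tame. Then $g^{-1}[a+\delta,b-\delta]\subset f^{-1}[a,b]$. By
Lemma~\ref{lem:cut}(2), each crossing component of the larger set
meets, and so contains, a crossing component of the smaller one. This
proves the first claim.

For the second, the preimage of a component $Q$ of $f^{-1}[a,b]$ has
finitely many components, each mapped onto $Q$. As $Q$ varies, these
are exactly the components of $(f\circ F)^{-1}[a,b]$.
\end{proof}

Next we obtain models from tame functions. A \textbf{staircase} is a
non-decreasing onto function $c:\R\to\R$ which is locally constant on
a dense open set. Any closed countable set which is unbounded in both
directions is fixed pointwise by some staircase: use a rescaled Cantor
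function on each complementary interval. Taking the set $\delta\Z$, we
get staircases uniformly close to the identity.

\begin{lem}\label{lem:stair}
If $f$ is tame and $c$ is a staircase, then $m_{c\circ f}$ is a \FS{}
model.
\end{lem}

\begin{proof}
Write $c\circ f=l\circ m$ with $m=m_{c\circ f}$. If the lemma fails,
there are pairwise disjoint continua $D_n\subset m(X)$ with a
non-degenerate limit. As $l$ is light, there are $u<v$ with
$l(D_n)\supset[u,v]$ for all large $n$. The interval $f(m^{-1}(D_n))$
then contains $c^{-1}((u,v))$. Choose $[a,b]\subset c^{-1}((u,v))$,
with $a<b$, on which $c$ is constant. For large $n$ the continuum
$m^{-1}(D_n)$ meets a crossing component of $f^{-1}[a,b]$. There are
finitely many such components, and $m$ collapses each to a point.
Hence two of the $D_n$ meet, a contradiction.
\end{proof}

\begin{cor}\label{cor:approx}
We have $x\approx y$ if and only if every \FS{} model identifies $x$
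and $y$, and if and only if every Peano model does. So the fibers of a
finest \FS{} or finest Peano model are the $\approx$-classes.
Moreover, if $f$ is tame, then so is $\varphi\circ f$ for every
function $\varphi:\R\to\R$.
\end{cor}

\begin{proof}
By Lemmas~\ref{lem:peano} and \ref{lem:closed}, a function which
factors through a Peano model is tame. Hence Peano models identify
$\approx$-equivalent points. If $f$ is tame and $f(x)\ne f(y)$, then
$m_{c\circ f}$ separates $x$ and $y$ for a staircase $c$ close to the
identity. Finally, $\varphi\circ c\circ f$ factors through
$m_{c\circ f}$ and is therefore tame, and $\varphi\circ f$ is a
uniform limit of such functions.
\end{proof}

The next lemma describes what happens if a tame function fails to
collapse a limit of continua.

\begin{lem}\label{lem:cross}
Let continua $C_n\subset X$ converge to $C$, and let $f$ be a tame
function which is not constant on $C$.
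\begin{enumerate}
\item After passing to a subsequence, there are pairwise disjoint
continua $A_1,A_2,\dots$ in $X$ with $A_i\cap C_n\ne\emptyset$ for
$i\le n$.
\item Suppose the $C_n$ lie in distinct components of a closed set $N$
with $C\subset\Int N$. Then for each interior point $t$ of $f(C)$,
some continuum in $f^{-1}(t)$ meets both $C$ and $X\sm\Int N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be a non-degenerate closed interval in the interior of $f(C)$.
For large $n$, the set $C_n$ meets a crossing component of
$f^{-1}(I)$. So, for any subsequence of $(C_n)$, one component of
$f^{-1}(I)$ meets infinitely many of its terms. Applying this to
disjoint intervals $I_1,I_2,\dots$ and taking a diagonal subsequence
gives (1).

For (2), take $I=[t-\delta,t+\delta]$. The component just found meets
$C$ because it is closed. It is not contained in $N$ because it meets
different components of $N$. Now take a limit along a sequence
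$\delta\to0$.
\end{proof}

The remaining lemmas produce incompatible models of any Peano
compactum which is not \FS. The difficult case is that of a continuum
$Y$ with the following property, which is the classical
characterization of hereditary local connectedness:
\begin{equation}\tag{H}
\parbox{0.8\textwidth}{if continua $J_k\subset Y$ converge to a
non-degenerate continuum $L$, then $J_k\cap L\ne\emptyset$ for all
large $k$.}
\end{equation}
Property (H) implies the stronger conclusion
\begin{equation}\label{eq:dense}
\dist(x,J_k\cap L)\to0\quad\text{for every }x\in L.
\end{equation}
Indeed, if infinitely many of the sets $J_k\cap L$ missed a small ball
$B(x,r)$, then Lemma~\ref{lem:cut}(1), applied to these $J_k$, would
contradict (H).

\begin{lem}\label{lem:null}
Let $Y$ be a continuum with \textup{(H)}, let $D_0\subset Y$ be a
continuum, and let $\K$ be a family of subcontinua of $Y$. Suppose
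that each compact totally disconnected subset of $Y\sm D_0$ can be
covered by finitely many pairwise disjoint members of $\K$ of
arbitrarily small diameter. Then $Y$ has a \FS{} model such that $D_0$
is a fiber and all other non-degenerate fibers belong to $\K$.
\end{lem}

\begin{proof}
For each $x$, all but countably many spheres $\{y:d(x,y)=r\}$ are
totally disconnected or empty. Otherwise, continua lying in distinct
spheres about $x$ would converge to a non-degenerate continuum in one
sphere, contrary to (H). Given $\delta>0$, cover $Y$ by finitely many
open balls of radius less than $\delta/3$ with such spheres. The union
$\Sigma_\delta$ of these spheres is compact and totally disconnected,
and it meets every continuum of diameter at least $\delta$.

We construct closed sets $D_0\subset D_1\subset\cdots$ such that $D_k$
meets every continuum of diameter at least $1/k$. The set $D_k$ is
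obtained by adding to $D_{k-1}$ finitely many members of $\K$ of
diameter less than $1/k$, disjoint from $D_{k-1}$ and from each other.

Suppose $D_{k-1}$ is given. By (H), there is $\delta\in(0,1/(3k))$
such that every continuum of diameter at least $1/k$ which misses
$D_{k-1}$ has a point $x$ with $\dist(x,D_{k-1})\ge2\delta$. Such a
continuum has a subcontinuum of diameter at least $\delta$ in
$B(x,\delta)$. Hence it meets
\[
\Sigma=\{y\in\Sigma_\delta:\dist(y,D_{k-1})\ge\delta\}.
\]
Cover $\Sigma$ by finitely many disjoint members of $\K$ of diameter
less than $\delta$, each meeting $\Sigma$, and add them to $D_{k-1}$.

The continuum $D_0$ and all the added continua form a disjoint null
family. Let $m$ collapse each of them to a point. Given $\e>0$, there
is $k$ such that all continua of diameter at least $\e$ in $m(Y)$ have
preimages of diameter at least $1/k$. All these continua meet the
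finite set $m(D_k)$. So $m(Y)$ is \FS.
\end{proof}

For $E\subset Y$, an \textbf{$E$-limit} is a non-degenerate limit of
continua contained in $E$. A non-degenerate limit of $E$-limits is
again an $E$-limit. We show that the points of an $E$-limit can be
joined almost entirely within $E$.

\begin{lem}\label{lem:jump}
Let $Y$ be a continuum with \textup{(H)} and let $L$ be an $E$-limit.
Any two distinct points $a,b\in L$ lie in a continuum $K$ such that
$\diam K\le5\diam L$ and $K\sm E$ is contained in a Cantor set.
\end{lem}

\begin{proof}
Let continua $J_k\subset E$ converge to $L$. Apply
Lemma~\ref{lem:cut}(1) at $a$ and then at $b$, with $r=d(a,b)/4$. We
get disjoint $E$-limits $L_0\ni a$ and $L_1\ni b$ in $L$, of diameter
at most $\frac12\diam L$. They are limits of subcontinua of $J_k$
along a common subsequence. By \eqref{eq:dense}, applied to these
subcontinua, some $J=J_k$ with $\diam J\le2\diam L$ contains points
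$a'\in L_0\sm\{a\}$ and $b'\in L_1\sm\{b\}$.

Repeat this step for $(L_0,a,a')$ and $(L_1,b',b)$, and continue. For
each finite binary word $\sigma$ we obtain an $E$-limit $L_\sigma$,
distinct points $a_\sigma,b_\sigma\in L_\sigma$, and a continuum
$J^\sigma\subset E$ with $\diam J^\sigma\le2\diam L_\sigma$. The empty
word corresponds to $(L,a,b)$. The sets $L_{\sigma0},L_{\sigma1}$ are
disjoint subsets of $L_\sigma$ of at most half its diameter, and
\[
a_{\sigma0}=a_\sigma,\qquad b_{\sigma1}=b_\sigma,\qquad
b_{\sigma0},\,a_{\sigma1}\in J^\sigma.
\]
The Cantor set $\Gamma=\bigcap_j\bigcup_{|\sigma|=j}L_\sigma$ contains
all $a_\sigma$ and $b_\sigma$. Thus the $J^\sigma$ form a null family
of continua meeting $\Gamma$, and
$K=\Gamma\cup\bigcup_\sigma J^\sigma$ is compact with
$\diam K\le5\diam L$. By induction on $j$, the sets
\[
\bigcup_{|\sigma|=j}L_\sigma\ \cup\ \bigcup_{|\sigma|<j}J^\sigma
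\]
are chains of continua linked at the points $a_\sigma,b_\sigma$. They
converge to $K$, so $K$ is connected.
\end{proof}

\begin{lem}\label{lem:thin}
Let $Y$ be a Peano continuum with \textup{(H)} and let $C$ be an
$E$-limit. Call $K\subset Y$ \textbf{$E$-thin} if $(K\cap C)\sm E$ is
covered by countably many compact totally disconnected sets. Then
every compact totally disconnected set $\Sigma\subset Y$ can be
covered by finitely many pairwise disjoint $E$-thin continua of
arbitrarily small diameter.
\end{lem}

\begin{proof}
We say ``thin'' for ``$E$-thin''. Subsets and countable unions of thin
sets are thin. We claim that \emph{for each $\e>0$ there is $\delta>0$
such that any two points at distance less than $\delta$ lie in a thin
continuum of diameter less than $\e$.}

First consider points of $C$. If the claim fails for them, there are
$a_k,b_k\in C$ with a common limit $a$ such that no thin continuum of
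diameter less than $\e$ contains $a_k$ and $b_k$. Fix
$0<r<\min(\e/40,\frac12\diam C)$. By Lemma~\ref{lem:cut}(1), there are
$E$-limits $P_k\ni a_k$ and $Q_k\ni b_k$ with diameters in $[r,2r]$.
We may assume that they converge to $E$-limits $P$ and $Q$, both of
which contain $a$. By (H), for large $k$ consecutive sets in the list
$P_k,P,Q,Q_k$ meet. Applying Lemma~\ref{lem:jump} in each of them, we
join $a_k$ to $b_k$ by a thin continuum of diameter at most $40r<\e$,
a contradiction.

Any two close points of $Y$ are joined by a small arc. If it misses
$C$, it is thin. Otherwise, replace the part between its first and
last points in $C$ by a small thin continuum. This proves the claim.

Given $\e>0$, split $\Sigma$ into finitely many disjoint compact
pieces of diameter less than $\e/3$. Take $0<\eta<\e/3$ such that
distinct pieces are more than $2\eta$ apart. For $j\ge1$ let
$\delta_j<1/j$ be given by the claim for $\eta2^{-j}$. Choose a finite
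set $\Sigma^j\subset\Sigma$ at distance less than $\delta_j$ from
every point of $\Sigma$. Join each point of $\Sigma^{j+1}$ to a point
of $\Sigma^j$ by a thin continuum of diameter less than $\eta2^{-j}$.

Let $W$ be the union of $\Sigma^1$ and all these continua. Every
component of $W$ meets $\Sigma^1$. So $\ol W=W\cup\Sigma$ is a thin
compact set with finitely many components. Each of them lies within
$\eta$ of a single piece, and hence has diameter less than $\e$.
\end{proof}

\begin{lem}\label{lem:three}
Let $Y$ be a Peano compactum which is not \FS. Then $Y$ has a family
of at most three \FS{} models with no common \FS{} refinement.
\end{lem}

\begin{proof}
Some component $Q$ of $Y$ is not \FS. A \FS{} model of $Q$ extends to
one of $Y$ by collapsing each of the other components, since they form
a null family. Conversely, a \FS{} model of $Y$ restricts to one of
$Q$. So we may assume that $Y$ is a continuum.

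In each case below we find continua $C_n\to C$ and at most three
\FS{} models. For every common refinement $m$ of these models, the
sets $m(C_n)$ will be pairwise disjoint and $m(C)$ will be
non-degenerate. Then $m(Y)$ is not \FS.

\smallskip
\noindent\textbf{Case 1.} \emph{Property \textup{(H)} fails.}

Choose continua $C_n$ converging to a non-degenerate continuum $C$ and
disjoint from it. Let $g=\dist(\cdot,C)$. Passing to a subsequence, we
may assume that the intervals $g(C_n)\subset(0,\infty)$ are pairwise
disjoint. Let $c$ be a staircase which fixes the integers and the
endpoints of these intervals. By Lemmas~\ref{lem:peano} and
\ref{lem:stair}, $m_{c\circ g}$ is a \FS{} model, and it keeps the
$C_n$ disjoint. All functions on $Y$ are tame, so by
Corollary~\ref{cor:approx} some \FS{} model is non-constant on $C$.
These two models suffice.

\smallskip
\noindent\textbf{Case 2.} \emph{Property \textup{(H)} holds.}

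Choose pairwise disjoint continua $C_n$ converging to a non-degenerate
continuum $C$. Let $E_1$ and $E_2$ be the unions of the $C_n$ with $n$
odd and $n$ even, respectively. Then $E_1\cap E_2=\emptyset$, and $C$
is an $E_i$-limit for $i=1,2$. Lemmas~\ref{lem:null} and
\ref{lem:thin}, with $D_0$ a point, give \FS{} models $m_1,m_2$ such
that all fibers of $m_i$ are $E_i$-thin.

A compact set $\Sigma\subset Y\sm C$ has a neighborhood which meets
only finitely many $C_n$. So every sufficiently small continuum
meeting $\Sigma$ meets at most one $C_n$. The same two lemmas, now
with $D_0=C$, give a \FS{} model $m_3$ such that $C$ is a fiber and
each other fiber meets at most one $C_n$.

Let $\Phi$ be a fiber of a common refinement $m$ of $m_1,m_2,m_3$. If
$\Phi$ misses $C$, it meets at most one $C_n$. If $\Phi$ meets $C$,
then $\Phi\subset C$. As $\Phi$ is both $E_1$-thin and $E_2$-thin, the
continuum $\Phi=(\Phi\sm E_1)\cup(\Phi\sm E_2)$ is then covered by
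countably many compact totally disconnected sets. So it is a point.
Thus $m$ is one-to-one on $C$ and keeps the $C_n$ disjoint.
\end{proof}

\section{The Existence of Finest Models and Dynamical Applications}

\subsection{The existence of finest models in the general case}

Let $\pi:X\to X^*$ be the monotone factor of the quotient map
$X\to X/{\approx}$, and let $l:X^*\to X/{\approx}$ be its light
factor. By Corollary~\ref{cor:approx}, $\pi$ refines every Peano
model. So if $X^*$ is a Peano compactum, then $\pi$ is the finest
Peano model and, by the same corollary, $l$ is a homeomorphism.

By Lemma~\ref{lem:closed}, the tame functions on $X$ are exactly the
functions $f\circ\pi$ with $f$ tame on $X^*$. Since $l$ is light,
\begin{equation}\label{eq:nonconst}
\parbox{0.8\textwidth}{for each non-degenerate continuum in $X^*$,
some tame function on $X^*$ is not constant on it.}
\end{equation}

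For continua, the next lemma is essentially Capel's theorem on
monotone inverse limits \cite{Cap54}.

\begin{lem}\label{lem:chain}
Let $\{m_\alpha\}$ be a non-empty family of Peano models of $X$,
linearly ordered by refinement. Let $m:X\to Y$ identify two points
exactly when every $m_\alpha$ does. Then $m$ is a Peano model.
\end{lem}

\begin{proof}
The relation defining $m$ is closed, and its classes are nested
intersections of continua. So $m$ is a model. Consider the functions
on $Y$ which factor through one of the monotone maps
$Y\to m_\alpha(X)$. They are tame, and they form an algebra which
contains the constants and separates points. By the Stone--Weierstrass
theorem and Lemma~\ref{lem:closed}, all functions on $Y$ are tame. Now
apply Lemma~\ref{lem:peano}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peano}]
Lemma~\ref{lem:chain} and Zorn's lemma give the first assertion, and
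hence (1)$\Leftrightarrow$(2). The implication (1)$\Rightarrow$(3) is
clear, and the last assertion is in Corollary~\ref{cor:approx}.

(3)$\Rightarrow$(4). Let $f,g$ be tame and let $c$ be a staircase. By
Lemma~\ref{lem:stair} and (3), the functions $c\circ f$ and $c\circ g$
factor through a common Peano model. So their sum is tame. Letting $c$
tend to the identity shows that $f+g$ is tame.

(4)$\Rightarrow$(1). Constants are tame, and so are scalar multiples
and squares of tame functions, by Corollary~\ref{cor:approx}. With
(4), this shows that the tame functions form a closed algebra. By the
Stone--Weierstrass theorem, every function which factors through
$X/{\approx}$ is tame.

Suppose that $X^*$ has a non-degenerate Sch\"onflies continuum $C$.
Take $x\in C$ and put $f(y)=d(l(y),l(x))$. Then $f$ is tame, and
$f(C)=[0,s]$ with $s>0$. By Lemma~\ref{lem:cross}(2), the levels
$f^{-1}(t)$, $0<t<s$, contain continua with diameters bounded away
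from zero. Letting $t\to0$, we find a non-degenerate continuum in
$f^{-1}(0)=l^{-1}(l(x))$, although $l$ is light. So $X^*$ is a Peano
compactum by Lemma~\ref{lem:peano}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (3)$\Rightarrow$(1)$\Rightarrow$(2) are clear.
Corollary~\ref{cor:approx} gives (1)$\Rightarrow$(4) and the last
assertion.

(2)$\Rightarrow$(3). By Theorem~\ref{thm:peano}, there is a finest
Peano model $m:X\to Y$. Composition with $m$ is a bijection from the
\FS{} models of $Y$ to those of $X$, and it preserves refinement in
both directions. Using (2) twice, we see that any three \FS{} models
of $Y$ have a common \FS{} refinement. By Lemma~\ref{lem:three}, $Y$
is \FS.

(4)$\Rightarrow$(5). The continua of a ladder have pairwise disjoint
images in $X/{\approx}$. The tame function of the ladder descends to a
uniformly continuous function on $X/{\approx}$. So the diameters of
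these images are bounded away from zero.

(5)$\Rightarrow$(3). We first note that \emph{continua
$D_n\subset X^*$ with pairwise disjoint images $l(D_n)$ cannot have a
non-degenerate limit}. Otherwise \eqref{eq:nonconst} gives a tame
function $g$ which is not constant on the limit. After an affine
change of $g$, we have $g(D_n)\supset[0,1]$ for all large $n$. The
corresponding continua $\pi^{-1}(D_n)$ form a ladder.

Suppose that $X^*$ has a non-degenerate Sch\"onflies continuum. By
\eqref{eq:nonconst} and Lemma~\ref{lem:cross}(2), infinitely many
levels of some tame function contain continua with diameters bounded
away from zero. Distinct levels have disjoint images under $l$, so
this contradicts the previous paragraph. Hence $X^*$ is a Peano
compactum, $\pi$ is the finest Peano model, and $l$ is a
homeomorphism. The previous paragraph now says that $X^*$ is \FS.
\end{proof}

\subsection{Geometric conditions and examples}

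The smallest closed equivalence relation which collapses a given
family of continua has connected classes \cite[Lemma 9]{BCO13}. So
$\fs$ and $\sch$ define models of any compactum $X$. The first is
\FS{} by \cite[Lemma 13]{BCO13}. The second is a Peano model, because
all functions on $X/{\sch}$ are tame by Lemmas~\ref{lem:peano} and
\ref{lem:closed}. By Corollary~\ref{cor:approx}, the first is the
finest \FS{} model if tame functions are constant on limit continua.
Likewise, the second is the finest Peano model if tame functions are
constant on Sch\"onflies continua.

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
(1) By Lemma~\ref{lem:cross}(1), a tame function which is not constant
on some limit continuum produces a grid.

(2) Let $X$ lie in a Peano continuum $M$. Suppose a tame function on
$X$ is not constant on a Sch\"onflies continuum $C=\lim C_n$. Let $N$
be as in Definition~\ref{def:limit}, and let $Q_n$ be the component of
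$N$ containing $C_n$. For each $r\ge2$ we will find a finite graph in
$M$ with the complete bipartite graph $K_{r,r}$ as a minor. Since the
complete graph $K_r$ is a minor of $K_{r,r}$, this shows that $M$
excludes no minor.

By Lemma~\ref{lem:cross}(1), we may assume that disjoint continua
$A_1,\dots,A_r\subset X$ meet every $C_n$. No $A_i$ is contained in
$N$. By boundary bumping, there is a continuum
$T_{i,n}\subset A_i\cap Q_n$ joining $C_n$ to a point
$y_{i,n}\notin\Int N$. Passing to a subsequence, let $y_{i,n}\to y_i$.
Then $y_i\in A_i\sm C$. Choose connected open neighborhoods $O_i$ of
$y_i$ in $M$ with disjoint closures, such that $\ol{O_i}$ misses $C$
and all $A_j$ with $j\ne i$. After discarding finitely many indices
$n$ and renumbering, $y_{i,n}\in O_i$ and $C_n\cap O_i=\emptyset$ for
all $i,n$.

Choose a finite tree $R_i\subset O_i$ containing
$y_{i,1},\dots,y_{i,r}$. Choose disjoint open sets $W_n\supset Q_n$ in
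$M$, for $1\le n\le r$. Let $U_n$ be the component of
$W_n\sm\bigcup_iR_i$ which contains $C_n$. The continuum $T_{i,n}$
joins $C_n$ to $R_i$ in the open set $W_n\sm\bigcup_{j\ne i}R_j$, so
some arc does the same. Stop this arc at its first point $z_{i,n}$ in
$R_i$. Apart from $z_{i,n}$, it then lies in $U_n$.

Since $U_n$ is arcwise connected, adding arcs one at a time gives a
finite tree $S_n\subset U_n\cup\{z_{1,n},\dots,z_{r,n}\}$ which has
each $z_{i,n}$ as an endpoint. The trees $S_n\subset W_n$ are pairwise
disjoint, so are the trees $R_i$, and $S_n\cap R_i=\{z_{i,n}\}$. The
union of these $2r$ trees is a finite graph with a $K_{r,r}$ minor.
This proves the first assertion of (2). The second follows from
Theorem~\ref{thm:main}.

(3) Suppose $P$ contains no three-page book. In a triangulation of $P$
all simplices have dimension at most two, and each edge lies in at
most two triangles. Adding edges, we may assume that $P$ is connected.
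Let $V$ be the set of vertices. Then $P\sm V$ is a finite disjoint
union of open arcs and of compact surfaces, possibly with boundary,
with finitely many points removed. So it embeds in a closed surface.
If a graph in $P$ has a $K_r$ minor with $r>|V|$, then some graph in
$P\sm V$ has a $K_{r-|V|}$ minor. Hence $P$ excludes a minor, and (2)
applies. The converse follows from Example~\ref{exm:book}.
\end{proof}

\begin{exm}[A continuum in the three-page book with no finest Peano
model]\label{exm:book}
Let $\Gamma=\bigcap_n\Gamma_n$ be the middle-thirds Cantor set, where
$\Gamma_n$ consists of $2^n$ intervals of length $3^{-n}$. For
$n\ge1$, let $E_n$ be the set of midpoints of the gaps of length
$3^{-n}$. Let $U_n$ be the open $3^{-n-1}$-neighborhood of $\Gamma_n$,
and put $h_n(t)=\dist(t,\R\sm U_n)$. The components of $U_n$ have
disjoint closures, $h_n\le3^{-n}$, and
\begin{equation}\label{eq:gaps}
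E_k\subset U_n\ \text{ if } k>n,\qquad
E_k\cap\ol{U_n}=\emptyset\ \text{ if } k\le n.
\end{equation}
With $I=[-1,2]$ and $\Gamma'=\Gamma\cup\{-1\}$, define subsets of
$\R^3$ by
\begin{align*}
Z_0&=\big((\Gamma'\times I)\cup(I\times\Gamma')\big)\times\{0\},\\
Z_n&=\{(e,t,h_n(t)),\ (t,e,h_n(t)) : e\in E_n,\ t\in I\},\qquad
Z=\bigcup_{n\ge0}Z_n.
\end{align*}
Each $Z_n$ is a union of \emph{columns} (arcs with constant first
coordinate) and \emph{rows} (arcs with constant second coordinate).
Every row of $Z_n$ meets every column of $Z_n$. By \eqref{eq:gaps},
the sets $Z_n$ with $n\ge1$ are pairwise disjoint. They accumulate
only on $Z_0$, and they meet $Z_0$ exactly at the points with $t=-1$.
Thus $Z$ is a continuum.

\emph{The continuum $Z$ embeds in the three-page book.} The points of
$Z$ of positive height lie above the segments $\{e\}\times\ol J$ and
$\ol J\times\{e\}$, where $e\in E_n$ and $J$ is a component of $U_n$.
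These segments are pairwise disjoint by \eqref{eq:gaps}. They miss
$\Gamma\times\Gamma$ and accumulate only on it. So their union with
$\Gamma\times\Gamma$ is a compact set whose components are points and
relatively open segments.

By the Moore--Kline theorem \cite{MK19}, a compact planar set lies in
a planar arc if each of its components is a point, or an arc none of
whose non-end points is a limit of points of other components. Hence
our set lies in an arc. By the Sch\"onflies theorem, a homeomorphism
of $\R^2$ takes this arc into $\R\times\{0\}$. Its product with the
identity takes $Z$ into a bounded part of
$(\R^2\times\{0\})\cup(\R\times\{0\}\times[0,\infty))$, and so into a
three-page book.

\emph{The continuum $Z$ has no finest Peano model.} Let
$\kappa:I\to[0,1]$ be the Cantor function, extended by constants. Put
$f(x,y,z)=\kappa(x)$ and $g(x,y,z)=\kappa(y)$. For $0\le a<b\le1$, the
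interval $J=\kappa^{-1}[a,b]$ meets $\Gamma$, and it meets $E_n$ for
all large $n$. The set $f^{-1}[a,b]$ consists of whole columns and of
one subarc of each row. All these columns meet
$J\times\{-1\}\times\{0\}$, and all but finitely many of the subarcs
meet one of these columns. So $f^{-1}[a,b]$ has finitely many
components. Thus $f$ is tame, and by symmetry so is $g$.

If $Z$ had a finest Peano model, then $f$ and $g$ would factor through
it, and $u=\min(f,g)$ would be tame. But $u^{-1}[\frac14,\frac12]$
lies in $N=Z\cap\{x\ge0,\ y\ge0\}$, and for $n\ge1$ the disjoint sets
$Z_n\cap N$ are open and closed in $N$. On a row of $Z_n$ with
$e\ge\frac12$, the function $u$ takes all values in $[0,\frac12]$. So
each of these sets contains a crossing component of
$u^{-1}[\frac14,\frac12]$, a contradiction.
\end{exm}

Even in the plane, a finest \FS{} model need not be given by the
relation $\fs$ of \cite{BCO13}.

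\begin{exm}[A finest model which preserves a limit continuum]
We modify \cite[Example 14]{BCO13}. Let $Y$ be the union of
$H=[0,1]\times\{0\}$, the segments $[0,1]\times\{2^{-n}\}$ for
$n\ge1$, and the segments $V_s=\{s\}\times[0,2^{-k}]$ for
$s=p/2^k\in(0,1)$ with $p$ odd. For each edge
$\{s\}\times[2^{-n-1},2^{-n}]$ of $V_s$, add a sequence of disjoint
vertical segments converging to it inside the rectangle
$(s,s+2^{-n})\times(2^{-n-1},2^{-n})$. Call the resulting compactum
$X$. Each edge is a limit of distinct components of $X$. So every
\FS{} model collapses each edge, and hence each $V_s$.

Let $m$ collapse only the null family $\{V_s\}$. The images of the
added segments form a null family. Suppose that continua in $m(Y)$
have a non-degenerate limit. Along a subsequence, their preimages
converge to a continuum which lies in no vertical line. Then
infinitely many of these preimages meet one set $Y\cap\{x=s\}$ with
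$s\in(0,1)$ dyadic. This set has finite image, so the given continua
are not pairwise disjoint. Thus $m$ is the finest \FS{} model of $X$.
It is one-to-one on the limit continuum $H$.
\end{exm}

\subsection{Applications to Dynamical Systems}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
By Lemma~\ref{lem:closed}, a function $f$ on $X'$ is tame exactly when
$f\circ F$ is. Hence $x\approx y$ implies $F(x)\approx F(y)$, and
condition (4) of Theorem~\ref{thm:peano} passes from $X$ to $X'$. If
$(C'_n)$ is a ladder in $X'$, then choosing one component of each
$F^{-1}(C'_n)$ gives a ladder in $X$. So condition (5) of
Theorem~\ref{thm:main} passes to $X'$ as well. The fibers of $m$ and
$m'$ are the $\approx$-classes, so $G$ exists.

Under the additional hypotheses, the proof of Theorem~\ref{thm:geom}
shows that tame functions on $X$ are constant on Sch\"onflies
continua. Let $\varphi$ be tame on $X$, and put
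\[
\psi(y)=\min\{\varphi(x):F(x)=y\},\qquad y\in X'.
\]
This function is continuous because $F$ is open and closed. We claim
that it is tame.

Let $C'=\lim C'_n$ be a Sch\"onflies continuum of $X'$, with
associated closed set $N'$. Let $y\in C'$, and choose $x\in F^{-1}(y)$
with $\varphi(x)=\psi(y)$. Since $F$ is open, there are points
$x_n\to x$ with $F(x_n)\in C'_n$. Let $C_n$ be the component of $x_n$
in $F^{-1}(C'_n)$. Then $F(C_n)=C'_n$, and the $C_n$ lie in distinct
components of $F^{-1}(N')$. So a subsequence converges to a
Sch\"onflies continuum $C\ni x$ with $F(C)=C'$. As $\varphi$ is
constant on $C$, we get $\psi\le\psi(y)$ on $C'$. Since $y$ was
arbitrary, $\psi$ is constant on $C'$. The claim follows from
Lemma~\ref{lem:peano}.

Let $D=m^{-1}(p)$ be a fiber, and take $\varphi(x)=d(m(x),p)$. Then
$F(D)=\psi^{-1}(0)$ is a union of fibers of $m'$. It also lies in one
fiber, so it is a fiber. It follows that each fiber of $m$ which maps
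into a given fiber of $m'$ contains a preimage of any chosen point of
the latter. Hence $G$ is finite-to-one. Finally, for open
$U\subset m(X)$ the set $(m')^{-1}(G(U))=F(m^{-1}(U))$ is open. So $G$
is open.
\end{proof}

The restriction of an open map to the full preimage of a set is open
onto that set. This gives two corollaries.

\begin{cor}\label{cor:branched}
Let $F:S\to S'$ be a branched covering of closed surfaces and let
$X'\subset S'$ be a compactum. Then $F$ maps every atom of
$F^{-1}(X')$ onto an atom of $X'$.
\end{cor}

For spheres this is due to Luo, Yang and Yao \cite[Theorem 1.1]{LYY22},
following \cite[Theorem 20]{BCO13}. For general closed surfaces,
\cite[Theorem 2.5]{LTYZ26} gives ``into'' for branched coverings and
``onto'' for unbranched ones.

\begin{cor}
The Julia set $J$ of a rational map $R$ of degree at least two has a
finest \FS{} model if and only if $J/{\sch}$ is \FS. This model then
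semiconjugates $R|_J$ to an open finite-to-one map. If $J$ is a Peano
compactum, it has a finest \FS{} model only when it is itself \FS.
\end{cor}

\end{document}
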